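\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dcl}{dcl}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[On a theorem of Gismatullin and Krupi\'nski]{On a theorem of Gismatullin and Krupi\'nski about connected components in group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
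Gismatullin and Krupi\'nski gave a non-splitting condition on a 2-cocycle with finite image under which the associated extension $\tG$ satisfies $\tG^{000}_B\ne\tG^{00}_B$. We give a short proof of their theorem, under slightly weaker hypotheses. It uses no topology and no auxiliary sections or cocycles: if the two components coincide, then B\'ezout's identity and saturation force $\tG^{000}_B$ to define a splitting function.

We also derive the known converse from a theorem of Newelski, whose proof is included, instead of from results on Borel cardinalities of strong types.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group definable over a small set $B$ in a monster model $\C$. This note concerns two of its connected components:
\begin{itemize}
\item $G^{00}_B$, the least among the $B$-type-definable subgroups of bounded index,
\item $G^{000}_B$, the least among the $B$-invariant subgroups of bounded index.
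\end{itemize}

The second is contained in the first, and a strict inclusion produces a non-$G$-compact theory \cite[Corollary 3.6]{gis}. Conversano and Pillay \cite{cp} showed that the inclusion is strict for a saturated version of the universal cover of $\SL_2(\R)$. Gismatullin and Krupi\'nski then explained this example, and found many others, by means of a general criterion \cite[Theorem 2.2]{gk}. It applies to an extension $\tG$ of $G$ by an abelian group $A$ given by a definable 2-cocycle $h$ with finite image. Roughly, it says that $\tG^{000}_B\ne\tG^{00}_B$ as soon as $h$, read in a suitable free abelian group, has no $B$-invariant splitting on $G^{00}_B$. A second part gives a condition for $\tG^{00}_B=\tG$.

Our aim is to simplify the proof of this criterion. The argument in \cite{gk}, which is the only one known to us, has three steps.
\begin{enumerate}
\item The group $\tG^{000}_B$ is placed inside an explicit subgroup of $\tG$.
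\item If $\tG^{000}_B\cap A$ is small enough, a splitting is constructed. For this, one decomposes $\tG^{000}_B\cap A$ into a sum of two subgroups, chooses a section of $\tG^{000}_B\to G^{000}_B$, breaks its values into two summands one of which has to be chosen $B$-invariantly, and compares $h$ with two auxiliary 2-cocycles.
\item The remaining case is excluded by putting the logic topology on a quotient of $\tG^{000}_B\cap A$ and using the theorem that a compact Hausdorff group cannot be countably infinite.
\end{enumerate}
We keep the first step and the overall plan, both of which are due to Gismatullin and Krupi\'nski. The construction in the second step is not needed: after a reduction of the first coordinate and a change of sign, the set $\tG^{000}_B\subseteq A\times G$ is already the graph of a splitting function. As nothing is chosen, this function is automatically invariant. The third step is replaced by the elementary fact that a type-definable group has no non-zero homomorphism to $\Z^n$. Since this holds for arbitrary homomorphisms, one type-definability hypothesis of the criterion can be dropped.

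We prove this fact by writing an element as a product of a factor divisible by all powers of $2$ and a factor divisible by all powers of $3$. This device is classical. It is the usual way to prove Specker's result \cite{specker} that a homomorphism $\Z^{\N}\to\Z$ vanishing on the finitely supported sequences is zero. For saturated abelian groups the fact also follows from their algebraic compactness \cite{ef}, and related results on products and ultraproducts can be found in \cite{bergman}.

Section \ref{sec:main} contains the proof of the criterion (Theorem \ref{thm:main}), which depends on no quoted result. Section \ref{sec:converse} is a complement about the converse. For countable languages, the converse was obtained in \cite[Corollary 2.8]{gk} from work on Borel cardinalities of Lascar strong types \cite{kps, kms}. Krupi\'nski and Rzepecki \cite{kr} proved it in general by extending the methods of \cite{kms}. We deduce it directly from an older theorem of Newelski \cite{new}.

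Here are our conventions. `Small' and `bounded' mean less than the degree of saturation of $\C$, `$B$-invariant' means invariant under $\aut(\C/B)$, and `type-definable' means type-definable over some small set. We use two immediate consequences of saturation, for a small set $C$. First, a decreasing sequence of non-empty $C$-type-definable sets has non-empty intersection. Second, $C$-definable maps send $C$-type-definable sets to $C$-type-definable sets. The following standard fact is needed only in Section \ref{sec:converse}.

\begin{fact}[{\cite[Lemmas 2.2 and 3.3]{gis}}]\label{fact:gen}
For every $B$-definable group $G$, the component $G^{000}_B$ is generated by a $B$-type-definable set $X$ with $e\in X=X^{-1}$.
\end{fact}

\section{Connected components and splitting functions}\label{sec:main}

We first fix the notation for extensions and prove the lemma on homomorphisms to $\Z^n$. The main theorem comes next, followed by a remark on its hypothesis and an example.

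All groups are taken in the monster model, so our $G$, $A$, $h$ are denoted by $G^*$, $A^*$, $h^*$ in \cite{gk}. The following setting is fixed for the rest of the paper.

\begin{itemize}
\item[(S)] A group $G$, an abelian group $A$ and an action of $G$ on $A$ by automorphisms are $\emptyset$-definable in $\C$. The map $h\colon G\times G\to A$ is a $B$-definable 2-cocycle whose image is a finite subset of $\dcl(B)$. This image generates the subgroup $A_0\subseteq\dcl(B)$ of $A$.
\end{itemize}

Being a \emph{2-cocycle} means that $h(g,e)=h(e,g)=0$ and
\[g\cdot h(x,y)=h(g,x)+h(gx,y)-h(g,xy)\]
for all $g,x,y\in G$. In particular, $A_0$ is $G$-invariant. The extension $\tG$ is the $B$-definable group with universe $A\times G$ and multiplication
\begin{equation}\label{eq:law}
(a,x)(b,y)=(a+x\cdot b+h(x,y),\,xy).
\end{equation}
We regard $A$ as the kernel $A\times\{e\}$ of the projection $\pi\colon\tG\to G$. By \eqref{eq:law},
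\begin{equation}\label{eq:two}
(a,g)(b,g)^{-1}=(a-b,e)\quad\text{and}\quad (a,g)(b,e)(a,g)^{-1}=(g\cdot b,e).
\end{equation}
Images and preimages of subgroups under $\pi$ preserve $B$-invariance, $B$-type-definability and boundedness of the index. Hence
\begin{equation}\label{eq:proj}
\pi\bigl[\tG^{000}_B\bigr]=G^{000}_B\quad\text{and}\quad\pi\bigl[\tG^{00}_B\bigr]=G^{00}_B.
\end{equation}

Call a subgroup $H\le A$ \emph{admissible} if it is $B$-invariant, $G$-invariant and of bounded index. For such an $H$, put
\[Q_H=(A_0+H)/H\cong A_0/(A_0\cap H),\]
and let $h_H\colon G\times G\to Q_H$ be the reduction of $h$. The group $G$ acts on $Q_H$, while $\aut(\C/B)$ fixes $Q_H$ pointwise. For $\Gamma\le G$, a function $f\colon\Gamma\to Q_H$ \emph{splits $h_H$ on $\Gamma$} if
\begin{equation}\label{eq:split}
h_H(x,y)=f(x)+x\cdot f(y)-f(xy)\quad\text{for all }x,y\in\Gamma.
\end{equation}
Taking $x=y=e$, we see that this forces $f(e)=0$.

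\begin{lemma}\label{lem:hom}
Let $L$ be a type-definable subgroup of a definable group. Then every homomorphism $\varphi\colon L\to\Z^n$ is zero.
\end{lemma}

\begin{proof}
Fix $a\in L$. For $k\in\N$, let $X_k$ be the set of those $b\in L$ for which $b$ is a $2^k$-th power in $L$ and $b^{-1}a$ is a $3^k$-th power in $L$. These sets decrease, and they are type-definable over $a$ and the parameters of $L$. They are non-empty, because for integers $u,v$ with $2^ku+3^kv=1$ we have $a^{2^ku}\in X_k$. So some $b$ lies in all of them. Then $\varphi(b)$ is divisible by every power of $2$, and $\varphi(a)-\varphi(b)$ by every power of $3$. Both are therefore $0$, and so $\varphi(a)=0$.
\end{proof}

We can now prove the theorem of Gismatullin and Krupi\'nski.

\begin{theorem}\label{thm:main}
In the setting \textup{(S)}, the following hold.
\begin{enumerate}
\item Let $A_1$ be an admissible subgroup such that
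\begin{enumerate}
\item[(i)] no $B$-invariant function splits $h_{A_1}$ on $G^{00}_B$,
\item[(ii)] $Q_{A_1}$ is torsion free.
\end{enumerate}
Then $\tG^{000}_B\ne\tG^{00}_B$.
\item Let $G^{000}_B=G$, and suppose that for each $B$-type-definable admissible $H\ne A$, no $B$-invariant function splits $h_H$ on $G$. Then $\tG^{00}_B=\tG$.
\end{enumerate}
\end{theorem}

This contains the whole of \cite[Theorem 2.2]{gk}. There $A_1$ is also required to be $B$-type-definable, and the hypotheses of (1) are carried over to (2). Note that $Q_{A_1}$ is finitely generated, so (ii) says that $Q_{A_1}\cong\Z^n$ for some $n$.

\begin{proof}
Put $N=\tG^{000}_B$ and $K=N\cap A$. If $H$ is admissible, then $A_0+H$ is an admissible subgroup containing the values of $h$. So $(A_0+H)\times G$ is a $B$-invariant subgroup of $\tG$ of bounded index, whence
\begin{equation}\label{eq:inside}
N\subseteq(A_0+H)\times G.
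\end{equation}

\begin{claim}
If $H$ is admissible and $K\subseteq H$, then the rule
\[f(g)=-a+H\quad\text{for }(a,g)\in N\]
defines a $B$-invariant function which splits $h_H$ on $G^{000}_B$.
\end{claim}

\begin{proof}[Proof of the claim]
If $(a,g),(b,g)\in N$, then $a-b\in K\subseteq H$ by \eqref{eq:two}, so $f$ is well defined. Its domain is $G^{000}_B$ by \eqref{eq:proj}, its values lie in $Q_H$ by \eqref{eq:inside}, and it is $B$-invariant because $N$ and $H$ are. Since $N$ is closed under the multiplication \eqref{eq:law}, we have $f(xy)=f(x)+x\cdot f(y)-h_H(x,y)$, which is \eqref{eq:split}.
\end{proof}

(1) Suppose that $N=\tG^{00}_B$. Then $K$ is type-definable, and $G^{000}_B=G^{00}_B$ by \eqref{eq:proj}. By \eqref{eq:inside}, reduction modulo $A_1$ is a homomorphism $K\to Q_{A_1}\cong\Z^n$. By Lemma \ref{lem:hom} it is zero, that is, $K\subseteq A_1$. The claim now contradicts (i).

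(2) By \eqref{eq:proj}, $\tG^{00}_B$ projects onto $G$. Hence, by \eqref{eq:two}, the group $H=\tG^{00}_B\cap A$ is $G$-invariant. It is also $B$-type-definable, has bounded index in $A$, and contains $K$. The claim and the hypothesis give $H=A$. Thus $\tG^{00}_B$ contains $\ker\pi$ and projects onto $G$, so it equals $\tG$.
\end{proof}

In \cite[Section 3]{gk}, condition (i) is distinguished from a strong version which forbids all splitting functions, invariant or not. Lemma \ref{lem:hom} shows that under (ii) the two versions agree.

\begin{remark}
If $A_1$ is admissible and $Q_{A_1}$ is torsion free, then at most one function splits $h_{A_1}$ on $G^{00}_B$, and such a function is $B$-invariant.
\end{remark}

\begin{proof}
The $G$-orbit of an element of $A_0$ is countable, so its stabilizer is a $B$-definable subgroup of bounded index. Hence $G^{00}_B$ acts trivially on $A_0$. The difference of two splitting functions is therefore a homomorphism $G^{00}_B\to Q_{A_1}\cong\Z^n$, which is zero by Lemma \ref{lem:hom}. For $\sigma\in\aut(\C/B)$ we have $h(\sigma x,\sigma y)=h(x,y)$. So if $f$ is a splitting function, then so is $f\circ\sigma$, and thus $f\circ\sigma=f$.
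\end{proof}

As in \cite[Example 2.4]{gk}, the theorem recovers the example from \cite{cp}.

\begin{example}
Let $\C\succ((\Z,+),(\R,+,\cdot,<))$. Let $A$ be the first sort, $B=\{1\}\subseteq A$, and let $G$ be $\SL_2$ of the second sort, acting trivially on $A$. Asai \cite{asai} describes the universal cover of $\SL_2(\R)$ by a $B$-definable 2-cocycle $h$ with image $\{-1,0,1\}$, so $A_0=\Z$. The proper normal subgroups of $G$ are finite, so the normal subgroup $G^{000}_B$ equals $G$.

Let $H\ne A$ be admissible and $B$-type-definable. A formula over $B$ which holds on $\Z$ holds on $A$, so $\Z\not\subseteq H$ and $Q_H\ne0$. If a function $f$ split $h_H$ on $G$, then $(a,g)\mapsto(a+H)+f(g)$ would be a homomorphism from the universal cover onto $Q_H$. This is impossible, as the universal cover is perfect. Both parts of Theorem \ref{thm:main} therefore apply, the first with $A_1=\bigcap_{m\ge1}mA$, and we get $\tG^{000}_B\ne\tG^{00}_B=\tG$.
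\end{example}

\section{The converse}\label{sec:converse}

In this section we show that, under the additional hypotheses considered in \cite{gk}, condition (i) of Theorem \ref{thm:main} is necessary. The point is that $\tG^{000}_B$ can be recovered from $\tG^{000}_B\cap A$ together with any of its subsets which projects onto $G^{000}_B$. When $G^{000}_B=G^{00}_B$, the next lemma provides a type-definable such subset.

The lemma is a case of Newelski's theorem \cite[Theorem 3.1]{new}. We include a proof, which uses the Baire category method of Newelski and Petrykowski \cite{np} in the language of minimal flows from \cite{new2}. We write $Y^m$ for the set of products of $m$ elements of $Y$.

\begin{lemma}\label{lem:new}
Let $Y\subseteq G$ be $B$-type-definable, with $e\in Y=Y^{-1}$. If the group $\Gamma$ generated by $Y$ is $B$-type-definable, then $\Gamma=Y^m$ for some $m$.
\end{lemma}

\begin{proof}
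For a type-definable $X\subseteq G$, let $[X]$ be the compact set of complete types over $\C$ which extend a small type defining $X$. The group $\Gamma$ acts on $[\Gamma]$ by homeomorphisms, via left translation. The restriction to $B$ of any $p\in[\Gamma]$ is realized in $\Gamma$, hence in some $Y^k$. Therefore $[\Gamma]=\bigcup_k[Y^k]$.

By Zorn's lemma, there is a minimal non-empty closed $\Gamma$-invariant set $Z\subseteq[\Gamma]$. By the Baire category theorem, some $[Y^k]$ contains a non-empty relatively open subset $U$ of $Z$. The translates of $U$ cover $Z$ by minimality, and finitely many suffice by compactness. The finitely many translating elements lie in some $Y^l$, so $Z\subseteq[Y^r]$ for $r=k+l$. Now, for any $g\in\Gamma$, we have $Z=gZ\subseteq[gY^r]\cap[Y^r]$. By saturation $gY^r\cap Y^r\ne\emptyset$, and so $g\in Y^{2r}$.
\end{proof}

The last assertion of the next proposition is the non-trivial implication of \cite[Conjecture 2.10]{gk}, which was first proved in \cite{kr}.

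\begin{proposition}\label{prop:conv}
In the setting \textup{(S)}, let $G^{000}_B=G^{00}_B$, and let $H$ be a $B$-type-definable admissible subgroup containing $\tG^{000}_B\cap A$. Then $\tG^{00}_B\subseteq H\tG^{000}_B$. In particular, $\tG^{00}_B\cap A\subseteq H$.
\end{proposition}

\begin{proof}
Let $X$ be a generating set of $N=\tG^{000}_B$ as in Fact \ref{fact:gen}. Then $\pi[X]$ generates $\pi[N]=G^{00}_B$, so Lemma \ref{lem:new} gives $\pi[N]=\pi[X^m]$ for some $m$. It follows that $N=(N\cap A)X^m$, and hence $HN=HX^m$ is $B$-type-definable. By \eqref{eq:two}, $H$ is normal in $\tG$, so $HN$ is a subgroup. It has bounded index, and therefore contains $\tG^{00}_B$. Finally, $HN\cap A=H(N\cap A)=H$.
\end{proof}

\begin{corollary}\label{cor:conv}
In the setting \textup{(S)}, let $G^{000}_B=G^{00}_B$, and let $A_1\subseteq\tG^{000}_B$ be a $B$-type-definable admissible subgroup. If a $B$-invariant function splits $h_{A_1}$ on $G^{00}_B$, then $\tG^{000}_B=\tG^{00}_B$.
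\end{corollary}

\begin{proof}
Let $f$ be such a function. By \eqref{eq:law} and \eqref{eq:split}, the map $g\mapsto(-f(g),g)$ is a homomorphism from $G^{00}_B$ to $\tG/A_1$. Pulling its image back to $\tG$, we obtain the subgroup
\[\{(a,g): g\in G^{00}_B,\ a+A_1=-f(g)\}.\]
It is $B$-invariant, projects onto $G^{00}_B$ and meets $A$ in $A_1$. So it has bounded index and contains $\tG^{000}_B$, which gives $\tG^{000}_B\cap A\subseteq A_1$. By Proposition \ref{prop:conv}, $\tG^{00}_B\subseteq A_1\tG^{000}_B=\tG^{000}_B$.
\end{proof}

Thus, for $G$ and $A_1$ as in Corollary \ref{cor:conv} with $Q_{A_1}$ torsion free, and in a language of any cardinality, $\tG^{000}_B\ne\tG^{00}_B$ holds exactly when condition (i) of Theorem \ref{thm:main} does.

\end{document}
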